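\documentclass[10pt,letterpaper]{amsart}
\usepackage[left=2.8cm,right=2.8cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,amscd}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{rmk*}{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fkm}{\mathfrak{m}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\Sel}{\mathrm{Sel}}
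\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Norm}{\mathrm{Norm}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title{Euler systems for self-dual Hecke characters via Pfaffians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Do's theorem that certain self-dual Hecke characters of an imaginary biquadratic field carry an anticyclotomic Euler system. Diagonal cycles are replaced by Poitou--Tate duality: the relevant Selmer groups are kernels of alternating matrices, and the classes come from their Pfaffians. The argument works over any CM field, needs no factorization of the character, and gives the norm relation at every good split prime. The resulting system is non-zero. When the Selmer group has rank one, the base class is non-torsion and we determine its index.
\end{abstract}

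\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a CM field with maximal real subfield $F$, and let $\cc\in G_F$ be a complex conjugation. Let $\cO$ be the ring of integers of a finite extension of $\Q_p$, let $\chi:G_K\to\cO^\times$ be a continuous character, and write $\cO_\chi$ for the corresponding rank one module. Our standing hypotheses are:
\begin{itemize}
\item $p$ splits completely in $K$, and $p\nmid 2h_K$;
\item $\chi\chi^{\cc}=\varepsilon$, the $p$-adic cyclotomic character.
\end{itemize}

For an ideal $\mathfrak n$ of $\cO_F$, let $K[\mathfrak n]$ be the $p$-part of the ring class field of $K$ of conductor $\mathfrak n$. Put $\Lambda=\cO[\![\Gal(K[p^\infty]/K)]\!]$. Let $\cL$ be the set of all primes $\lambda\nmid p$ of $F$ that split in $K$ and above which $\chi$ is unramified, and let $\cN$ be the set of their squarefree products. For each $\lambda\in\cL$, choose arbitrarily a prime $w=w_\lambda$ of $K$ above it.

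A \emph{CM type} will mean a set $\Sigma$ consisting of one prime from each conjugate pair above $p$. It determines Selmer groups
\[
\Sel_\Sigma(\mu)\subset H^1_{\rm Iw}(K[\mu p^\infty],\cO_\chi)\qquad(\mu\in\cN),
\]
relaxed at $\Sigma$ and strict at $\bar\Sigma$, and a dual Selmer module $X_\Sigma$ over $\Lambda$ (Definition \ref{def:Sel}). Call $\Sigma$ \emph{odd} if $\Sel_\Sigma(1)$ has odd $\Lambda$-rank.

\begin{thmintro}[Lemma \ref{lem:odd} and Theorem \ref{thm:main}]\label{thmA}
Odd CM types exist. For each odd $\Sigma$ there are classes
\[
\bz_\mu\in\Sel_\Sigma(\mu)\subset H^1_{\rm Iw}(K[\mu p^\infty],\cO_\chi)\qquad(\mu\in\cN),
\]
not all zero, such that for every $\mu\in\cN$ and every $\lambda\in\cL$ prime to $\mu$,
\[
\Norm^{K[\mu\lambda]}_{K[\mu]}(\bz_{\mu\lambda})=P_w(\Frob_w)\,\bz_\mu .
\]
Here $w=w_\lambda$, $P_w(X)=\det(1-X\cdot\Frob_w\mid\cO_{\chi^{-1}}(1))$, and $\Frob_w$ is the geometric Frobenius.
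\end{thmintro}

This contains the main theorem of Do \cite[Theorem A]{Do}. Take for $K/F$ his biquadratic extension $K_0/K_3$, for $\chi$ the $p$-adic avatar of his Hecke character, and for $w_\lambda$ his prime $\cL_4$. His index set $\cN'$ is a subset of $\cN$. We do not need his factorization of $\chi$ into characters of the imaginary quadratic subfields, his bound $p>k_1'$, or the Chebotarev conditions defining $\cN'$.

Norm relations alone are also satisfied by the zero classes, which is why Theorem \ref{thmA} includes non-vanishing. In rank one we can say exactly how large the base class is.

\begin{thmintro}[Theorem \ref{thm:index}]\label{thmB}
If $\Sel_\Sigma(1)$ has $\Lambda$-rank one, then $\bz_1$ is non-torsion and
\[
{\rm char}_\Lambda(X_{\Sigma,\rm tors})={\rm char}_\Lambda\bigl(\Sel_\Sigma(1)/\Lambda\bz_1\bigr)^2 .
\]
\end{thmintro}

\begin{rmk*}
Whenever Do's base class is non-torsion, so is ours, and his is a $\Lambda$-multiple of ours (Remark \ref{rmk:Do}). His applications to $L$-values use a further input, the explicit reciprocity law for diagonal classes \cite{BSV}. We prove no such law for our classes, and we do not reprove those applications.
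\end{rmk*}

The idea of the proof is as follows. Duality makes $\Sel_\Sigma(\mu)$ the kernel of an alternating matrix, and Pfaffians give an integral vector in this kernel. Adding a prime $\lambda=w\bar w$ to the level changes determinants by two Euler factors, one at $w$ and one at $\bar w$. By self-duality these agree up to a unit, so Pfaffians change by one Euler factor. This comparison only has to be made over discrete valuation rings and up to units, since a compactness argument removes the units.

\subsection{Relation to previous works}

The only earlier proof we know is Do's, which builds on his work with Castella \cite{CD}. It starts from the diagonal classes of \cite{BSV} and their behaviour under degeneracy maps, and uses the patched CM Hecke modules of Lei--Loeffler--Zerbes \cite{LLZ}. It then removes a factor $\ell-1$, removes a second Euler factor following Loeffler--Zerbes \cite{LZ}, varies the classes in Hida families, and applies modification and twisting results of Rubin \cite{Ru}. None of these steps occurs below. Our only arithmetic inputs are class field theory and the general duality theory of Galois cohomology, in the form given by Nekov\'a\v{r} \cite{Ne}.

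Several of the ideas come from elsewhere. Burns--Sano \cite{BS} construct Euler systems algebraically from determinants of cohomology complexes, and ours is a square-root analogue of their construction. The relation between squares of Heegner classes and determinants of Selmer complexes is studied by Kataoka--Sano \cite{KS} and Castella--Sano \cite{CS}. Alternating pairings in anticyclotomic towers appear in \cite[\S10.7]{Ne}. The proof of Lemma \ref{lem:alt} is the bilinear version of an argument of Mazur--Rubin \cite[Prop.~6.5]{MR}. The isotropic line argument in Lemma \ref{lem:odd} is familiar from \cite{Ho}, and the Pfaffian vector in the kernel of an alternating matrix is classical; see \cite{BE}. What we have not found in the literature is the use of Pfaffians to obtain the tame norm relations for split anticyclotomic Euler systems in the sense of \cite{JNS}.

\section{Preliminaries}

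\subsection{Ring class fields and Iwasawa algebras}

Let $\varpi$ be a uniformizer of $\cO$ and $k$ the residue field. Both $h_K$ and $[\cO_K^\times:\cO_F^\times]$ are prime to $p$. So for $\mu\in\cN$, class field theory gives
\[
\Gal(K[\mu p^\infty]/K)=\Delta_\mu\times\Gamma,
\]
where $\Delta_\mu$ is the $p$-part of $(\cO_K/\mu)^\times/(\cO_F/\mu)^\times$ and $\Gamma\simeq\Z_p^{[F:\Q]}$ is the pro-$p$ part of $(\cO_K\otimes\Z_p)^\times/(\cO_F\otimes\Z_p)^\times$. Conjugation by $\cc$ inverts this group. Consequently:
\begin{itemize}
\item A prime $w=\bar w$ of $K$ splits completely in $K[\mu p^\infty]$, since its Frobenius is its own inverse.
\item A prime $w\ne\bar w$ has non-trivial decomposition group in $\Gamma$. This is clear if $w\mid p$. Otherwise write $w^{h_K}=(\alpha)$ and note that $\alpha/\bar\alpha$ is not a root of unity.
\end{itemize}

Put $R_\mu=\cO[\![\Delta_\mu\times\Gamma]\!]=\Lambda[\Delta_\mu]$, a reduced local Gorenstein ring. Its normalization $\widetilde R_\mu$ lies in $R_\mu[1/p]$ and is a finite product of regular rings $B=\cO'[\![\Gamma]\!]$, with $\cO'$ a finite extension of $\cO$. We call these factors the \emph{branches} of $R_\mu$. Every branch of $R_\mu$ is also a branch of $R_{\mu\lambda}$.

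\begin{lem}\label{lem:div}
Let $P\in R_\mu$ be a product of elements $1-a\gamma$, where $a\in\cO^\times$ and $\gamma\in\Delta_\mu\times\Gamma$ has non-trivial image in $\Gamma$. Then $P$ is non-zero on every branch, and $R_\mu\cap P\widetilde R_\mu=PR_\mu$.
\end{lem}

\begin{proof}
The first claim is clear. The ring $R_\mu/\varpi$ has a finite filtration with graded pieces isomorphic to the domain $k[\![\Gamma]\!]$, in which $P\neq0$. So $P$ is a non-zero-divisor modulo $\varpi$. Suppose $y\in\widetilde R_\mu$ and $Py\in R_\mu$, and take $j\ge0$ minimal with $\varpi^jy\in R_\mu$. If $j>0$ then $P\cdot\varpi^jy\in\varpi R_\mu$, so $\varpi^jy\in\varpi R_\mu$, a contradiction.
\end{proof}

Let $\theta:G_K\to R_\mu^\times$ be $\chi$ times the inverse of the tautological character, and let $T_\mu=R_\mu(\theta)$. Shapiro's lemma identifies the $R_\mu$-modules $H^1_{\rm Iw}(K[\mu p^\infty],\cO_\chi)$ and $H^1(K,T_\mu)$. For $\nu\mid\mu$, the norm map $\Norm^\mu_\nu$ is then induced by $T_\mu\to T_\nu$. We have $\theta\theta^\cc=\varepsilon$. So for $\lambda=w\bar w\in\cL$ prime to $\mu$, the operator $P_w(\Frob_w)$ is multiplication by
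\begin{equation}\label{eq:P}
P_\lambda:=1-\varepsilon\theta^{-1}(\Frob_w)=1-\theta(\Frob_{\bar w}).
\end{equation}
Lemma \ref{lem:div} applies to products of these elements. Note also that $\chi\not\equiv1\pmod\varpi$, because $\varepsilon\not\equiv1\pmod p$ on $G_K$.

\subsection{Selmer complexes and duality}

Write $R=R_\mu$, $T=T_\mu$ and $W={\rm Ind}_K^FT$. The characters $\det W$ and $\varepsilon$ agree on $G_K$ and at $\cc$. Hence there is a perfect alternating $G_F$-equivariant pairing
\[
W\times W\to R(1).
\]

Let $S_\mu$ be the finite set of primes of $F$ that divide $p\mu$, ramify in $K$, or lie below a ramified prime of $\chi$. Let $S$ be the union of $S_\mu$ and a finite subset of $\cL$. We use the following local conditions $U_v$ in the continuous cochain complexes $C^\bullet(F_v,W)$, for $v\in S$.

\emph{Non-split primes.} Let $w$ be the prime above $v$. Then $w\nmid p$, and $G_{K_w}$ acts on $T$ through $\chi$. Since $\chi\chi^\cc=\varepsilon$, the restriction of $\chi$ to $G_{K_w}$ is neither $1$ nor $\varepsilon$. So $H^i(K_w,\cO_\chi)$ is finite for all $i$ and zero for $i\neq1,2$, and
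\begin{equation}\label{eq:inert}
H^i(F_v,W)=H^i(K_w,\cO_\chi)\otimes_\cO R .
\end{equation}
We always take $U_v=U_v^\perp=\tau_{\le1}C^\bullet(F_v,W)$.

\emph{Split primes.} If $v=w\bar w$, then $C^\bullet(F_v,W)=C^\bullet(K_w,T)\oplus C^\bullet(K_{\bar w},T)$, and the two summands come from isotropic lines in $W$. We describe $U_v$ by a pair $(a,b)$ of conditions at $w$ and $\bar w$. Each entry is $\varnothing$ (all cochains), $0$, or, if $v\notin S_\mu$, $\ur$ (unramified cochains). Put $(a,b)^\perp=(b^\perp,a^\perp)$, where $\perp$ exchanges $\varnothing$ with $0$ and fixes $\ur$.

Let $U_v^-$ be the cone of $U_v\to C^\bullet(F_v,W)$. The Selmer complex $C(U)$ is the mapping fibre in the triangle
\begin{equation}\label{eq:tri}
C(U)\longrightarrow\RG(G_{F,S},W)\longrightarrow\bigoplus_{v\in S}U_v^- .
\end{equation}
Ramification at infinity is allowed, so the middle term is $\RG(G_{K,S},T)$. The next statement is Poitou--Tate duality for these complexes.

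\begin{thm}[Nekov\'a\v{r}]\label{thm:PT}\leavevmode
\begin{enumerate}
\item $C(U)$ is perfect and commutes with derived base change along $R_{\mu\lambda}\to R_\mu$. Adding to $S$ a prime with the condition $(\ur,\ur)$ does not change it.
\item Cup product gives an isomorphism $C(U)\simeq\mathbf R{\rm Hom}_R(C(U^\perp),R)[-3]$.
\item If the condition at every split $v\in S$ is $(\varnothing,0)$, then the pairing $C(U)\otimes^{\mathbf L}_RC(U)\to R[-3]$ is skew-symmetric in the derived category.
\end{enumerate}
\end{thm}

\begin{proof}
We give the references and check their hypotheses.

(1) The global and local cochain complexes are perfect and commute with derived base change \cite[Prop.~1.6.5]{FK}. The $U_v$ are perfect and commute with the stated base change, by \eqref{eq:inert} in the non-split case. The last assertion is \cite[Prop.~7.8.8]{Ne}.

(2) Since $R$ is Gorenstein, it is its own dualizing complex. By \cite[Thm.~6.3.4]{Ne}, it suffices that $U_v$ and $U_v^\perp$ be exact orthogonal complements under local duality. For split $v$ these are the standard cases \cite[\S6.7, \S7.6]{Ne}. For non-split $v$, the cup product $U_v\otimes U_v\to\tau_{\ge2}C^\bullet(F_v,R(1))$ factors through a pairing $H^1(F_v,W)\times H^1(F_v,W)\to R$. This is zero because \eqref{eq:inert} is killed by a power of $p$. Local duality then identifies $H^1(F_v,W)$ with ${\rm Ext}^1_R(H^2(F_v,W),R)$, the other Ext groups being zero. This is the required exactness.

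(3) The cup product inherits the symmetry of the pairing on $W$ when the local conditions admit transposition operators \cite[\S\S6.5--6.6]{Ne}. Here each $U_v$ is a subcomplex on which the truncated cup product vanishes identically. It is stable under the transposition of cochains and under the functorial homotopy from transposition to the identity. So these operators restrict to $U_v$, and the auxiliary homotopies can be taken to be zero.
\end{proof}

\begin{defn}\label{def:Sel}
Fix a CM type $\Sigma$. Write each split prime of $F$ as $v=w\bar w$, where $w\in\Sigma$ if $v\mid p$, and $w=w_\lambda$ if $v=\lambda\in\cL$; in the remaining cases fix any choice. Let $C_\mu$ be the Selmer complex over $R_\mu$ with $S=S_\mu$ and the condition $(\varnothing,0)$ at every split $v\in S_\mu$. Put
\[
\Sel_\Sigma(\mu)=H^1(C_\mu),\qquad X_\Sigma=H^2(C_1).
\]
\end{defn}

For split $v$ we have $H^0(K_{\bar w},T_\mu)=0$ by Lemma \ref{lem:div}. So \eqref{eq:tri} gives
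\[
\Sel_\Sigma(\mu)=\ker\Bigl(H^1(G_{K,S_\mu},T_\mu)\to\bigoplus_{v\in S_\mu\text{ split}}H^1(K_{\bar w},T_\mu)\Bigr)\subset H^1_{\rm Iw}(K[\mu p^\infty],\cO_\chi).
\]

\subsection{Odd CM types}

\begin{lem}\label{lem:odd}
Replacing one prime $w\in\Sigma$ by $\bar w$ changes the $\Lambda$-rank of $\Sel_\Sigma(1)$ by exactly one. In particular, odd CM types exist.
\end{lem}

\begin{proof}
Take $\mu=1$ and tensor everything with $\Frac\Lambda$. At $w$ and $\bar w$ the local $H^0$ and $H^2$ vanish, by Lemma \ref{lem:div} and local duality. By the Euler characteristic formula, the local $H^1$ are lines $L_w$ and $L_{\bar w}$.

Let $H\supset H'$ be the Selmer groups with the conditions $(\varnothing,\varnothing)$ and $(0,0)$ at $v=w\bar w$. Theorem \ref{thm:PT}(2) gives an exact sequence
\[
0\to H'\to H\to L_w\oplus L_{\bar w}\to H^*\to (H')^*\to0,
\]
so the image of $H$ in $L_w\oplus L_{\bar w}$ is a line. For $x\in H$, the local invariants of $x\cup x$ sum to zero. They vanish away from $v$, and the invariant at $v$ is $2\langle x_w,x_{\bar w}\rangle$. As $L_w$ and $L_{\bar w}$ are dual to each other, the image of $H$ is one of these two lines. Thus one of the two Selmer groups in the statement is $H$, and the other is $H'$.
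\end{proof}

\section{The construction}

From now on $\Sigma$ is odd.

\subsection{Alternating matrices}

\begin{lem}\label{lem:alt}
For some $n=n_\mu$, the complex $C_\mu$ is represented by $[R_\mu^n\xrightarrow{A_\mu}R_\mu^n]$ in degrees $1,2$, with $A_\mu$ an alternating matrix.
\end{lem}

\begin{proof}
Let $\fkm$ be the maximal ideal of $R=R_\mu$. Represent $C_\mu$ by a bounded complex $M$ of finite free modules whose differential $d$ vanishes modulo $\fkm$. Apply $\otimes^{\mathbf L}_Rk$ to \eqref{eq:tri}. The middle term then has no cohomology in degrees $\le0$, as $\chi\not\equiv1$, and the last term has none in degrees $<0$. So $M^i=0$ for $i\le0$. By duality, $M^i=0$ for $i\ge3$.

The cup product is represented by bilinear maps $\alpha:M^1\times M^2\to R$ and $\beta:M^2\times M^1\to R$ with
\[
\alpha(x,dx')=\beta(dx,x')\qquad(x,x'\in M^1).
\]
Since $d\equiv0$, parts (2) and (3) of Theorem \ref{thm:PT} say that, modulo $\fkm$, the pairing $\alpha$ is perfect and $\beta(y,x)\equiv-\alpha(x,y)$. Hence $[x,y]:=\alpha(x,y)-\beta(y,x)$ is congruent to $2\alpha(x,y)$, and so is perfect. It satisfies $[x,dx]=0$. In bases of $M^1$ and $M^2$ that are dual under $[\ ,\ ]$, the matrix of $d$ is therefore alternating.
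\end{proof}

\subsection{Adding a prime to the level}

Let $V$ be the localization of a branch of $R_\mu$ at a height one prime. It is a discrete valuation ring, with uniformizer $\pi$ say. For a perfect complex $C$ put $C_V=C\otimes^{\mathbf L}V$, and let $t(C)$ be the length of the torsion submodule of $H^2(C_V)$.

\begin{lem}\label{lem:level}
Let $\lambda\in\cL$ be prime to $\mu$. Then $\Norm^{\mu\lambda}_\mu$ maps $\Sel_\Sigma(\mu\lambda)$ to $\Sel_\Sigma(\mu)$. It is compatible with a natural injection
\[
\iota:H^1(C_{\mu\lambda,V})\hookrightarrow H^1(C_{\mu,V})
\]
whose cokernel has finite length $i$, and
\[
\tfrac12\,t(C_{\mu\lambda})+i=\tfrac12\,t(C_\mu)+{\rm ord}_\pi(P_\lambda).
\]
\end{lem}

\begin{proof}
Work over $R=R_\mu$ with $S=S_{\mu\lambda}$, and vary only the condition at $\lambda=w\bar w$. This gives a commutative square
\[
\begin{CD}
D'=C(\ur,0)@>>>C'=C(\varnothing,0)\\
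@VVV @VVV\\
C=C(\ur,\ur)@>>>D=C(\varnothing,\ur).
\end{CD}
\]
By Theorem \ref{thm:PT}(1), $C=C_\mu$ and $C'=C_{\mu\lambda}\otimes^{\mathbf L}R$.

The cone of each horizontal arrow is the complex $\Frob_w-1:T(-1)\to T(-1)$ in degrees $1,2$. The cone of each vertical arrow is $\Frob_{\bar w}-1:T\to T$ in degrees $0,1$. By \eqref{eq:P}, these are $(R/P_\lambda)[-2]$ and $(R/P_\lambda)[-1]$. The same holds over $V$, where $P_\lambda\ne0$.

So the horizontal arrows are isomorphisms on $H^1$, over both $R$ and $V$. The composite
\[
H^1(C_{\mu\lambda})\to H^1(C')\to H^1(D)=H^1(C)
\]
is induced by $T_{\mu\lambda}\to T_\mu$, so it is the norm. Over $V$, the two vertical arrows induce the same map $\iota$ on $H^1$, and give exact sequences
\begin{gather*}
0\to H^1(C'_V)\xrightarrow{\iota}H^1(C_V)\to V/P_\lambda\to H^2(C'_V)\to H^2(D_V)\to0,\\
0\to H^1(C'_V)\xrightarrow{\iota}H^1(C_V)\to V/P_\lambda\to H^2(D'_V)\to H^2(C_V)\to0.
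\end{gather*}
With $e={\rm ord}_\pi(P_\lambda)$, we get
\[
t(C')=t(D)+e-i,\qquad t(D')=t(C)+e-i .
\]
Finally, $D'$ is dual to $D$ by Theorem \ref{thm:PT}(2). So the torsion of $H^2(D'_V)$ is ${\rm Ext}^1_V(H^2(D_V),V)$, and $t(D')=t(D)$. Therefore $t(C')=t(C)+2(e-i)$.
\end{proof}

\subsection{The Pfaffian classes}

For a branch $B$ of $R_\mu$, let $r(\mu,B)$ be the dimension of $\Sel_\Sigma(\mu)\otimes_{R_\mu}\Frac B$, which is the kernel of $A_\mu$ over $\Frac B$. Alternating matrices have even rank, so $r(\mu,B)\equiv n_\mu\pmod2$. By Lemma \ref{lem:level}, $r(\mu,\Lambda)=r(1,\Lambda)$, which is odd. So all $n_\mu$ and all $r(\mu,B)$ are odd. Put
\[
r=\min_{\mu,B}r(\mu,B)\ge1,
\]
and choose a pair $(\mu_0,B_0)$ attaining the minimum.

We need $r-1$ linear forms defined compatibly at all levels. Fix $g_0\in G_K$ with $\chi(g_0)\not\equiv1\pmod\varpi$. For $g\in G_K$ and a $1$-cochain $\xi$ with values in $T_\mu=R_\mu$, put
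\[
\phi_g(\xi)=(\theta(g_0)-1)\,\xi(g)-(\theta(g)-1)\,\xi(g_0).
\]
This kills coboundaries, so it defines morphisms $C(U)\to\RG(G_{K,S},T_\mu)\to R_\mu[-1]$. They commute with changes of $\mu$, $S$ and $U$, and in particular with $\iota$.

Since $\theta(g_0)-1$ is a unit, a cocycle killed by every $\phi_g$ is a coboundary. So the $\phi_g$ have trivial common kernel on $\Sel_\Sigma(\mu_0)$. This remains true over the total ring of fractions of $R_{\mu_0}$, and hence over its factor $\Frac B_0$. Choose forms $\phi_2,\dots,\phi_r$ among the $\phi_g$ that are linearly independent on $\Sel_\Sigma(\mu_0)\otimes\Frac B_0$.

For each $\mu$, represent $\phi_j:C_\mu\to R_\mu[-1]$ by a linear form on the degree one term $R_\mu^n$ of Lemma \ref{lem:alt}. Define $y_\mu\in R_\mu^n$ by requiring, for every linear form $\phi_1$ on $R_\mu^n$, that
\begin{equation}\label{eq:y}
\phi_1(y_\mu)=\Pf\begin{pmatrix}A_\mu&Q\\-Q^t&0\end{pmatrix},
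\end{equation}
where $Q$ is the $n\times r$ matrix with columns $\phi_1,\dots,\phi_r$. This makes sense because the Pfaffian is linear in $\phi_1$. When $r=1$, the coordinates of $y_\mu$ are just the signed principal Pfaffians of $A_\mu$ of size $n-1$.

For vectors $x_1,\dots,x_r$ put
\[
\Phi(x_1\wedge\dots\wedge x_r)=\sum_{m=1}^r(-1)^{m-1}\det\bigl(\phi_j(x_l)\bigr)_{j\ge2,\,l\ne m}\;x_m .
\]

\begin{lem}\label{lem:pf}
Let $V$ be a height one localization of a branch $B$ of $R_\mu$. If $r(\mu,B)>r$, then $y_\mu=0$ in $V^n$. If $r(\mu,B)=r$ and $x_1,\dots,x_r$ is a basis of $H^1(C_{\mu,V})$, then
\begin{equation}\label{eq:local}
y_\mu\in V^\times\cdot\pi^{t(C_\mu)/2}\,\Phi(x_1\wedge\dots\wedge x_r).
\end{equation}
Consequently $y_\mu\in\Sel_\Sigma(\mu)$ for every $\mu$, and $y_{\mu_0}\ne0$.
\end{lem}

\begin{proof}
The kernel $H^1(C_{\mu,V})$ of $A_\mu$ is a direct summand of $V^n$. After a change of basis, which multiplies \eqref{eq:y} by a unit, the alternating form is $A'\oplus0$ with $\det A'\ne0$. The torsion of its cokernel has length ${\rm ord}_\pi\det A'$, so ${\rm ord}_\pi\Pf A'=t(C_\mu)/2$.

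Expand \eqref{eq:y} as a sum over perfect matchings. In a non-zero term, each index of the zero block of $A'\oplus0$ must be matched with one of the $r$ columns of $Q$. So the Pfaffian vanishes if $r(\mu,B)>r$. If $r(\mu,B)=r$, it equals $\pm\Pf(A')\det(\phi_j(x_l))_{1\le j,l\le r}$, which gives \eqref{eq:local}.

In both cases $A_\mu y_\mu$ vanishes on $B$. This holds for every branch, so $A_\mu y_\mu=0$. On $B_0$, the right side of \eqref{eq:local} is non-zero by the choice of $\phi_2,\dots,\phi_r$.
\end{proof}

\subsection{The norm relations}

For $x,x'\in\Sel_\Sigma(\mu)$, write $x\sim x'$ if, for every branch $B$, their images in $\Sel_\Sigma(\mu)\otimes\Frac B$ differ by a factor in $B^\times$. Equivalently, $x\in\widetilde R_\mu^\times x'$ inside $\widetilde R_\mu^n$. The first description shows that norm maps preserve $\sim$. The second shows that its equivalence classes are compact.

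\begin{prop}\label{prop:weak}
For $\lambda\in\cL$ prime to $\mu$, we have $\Norm^{\mu\lambda}_\mu(y_{\mu\lambda})\sim P_\lambda y_\mu$.
\end{prop}

\begin{proof}
Let $B$ be a branch of $R_\mu$. Lemma \ref{lem:level} gives $r(\mu\lambda,B)=r(\mu,B)$. If this exceeds $r$, both sides vanish on $B$.

Otherwise let $V$ be a height one localization of $B$. The map $\bigwedge^r\iota$ sends a generator to $\pi^i$ times a generator, and $\iota$ commutes with $\Phi$. By \eqref{eq:local}, the two sides are, up to units of $V$, the multiples of $\Phi(x_1\wedge\dots\wedge x_r)$ by
\[
\pi^{t(C_{\mu\lambda})/2+i}\qquad\text{and}\qquad P_\lambda\,\pi^{t(C_\mu)/2}.
\]
These have the same valuation by Lemma \ref{lem:level}. So either both sides vanish on $B$, or they differ by an element of $\Frac B$ that is a unit at every height one prime. Since $B$ is normal, such an element lies in $B^\times$.
\end{proof}

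\begin{thm}\label{thm:main}
There are classes $\bz_\nu\in\Sel_\Sigma(\nu)$ for $\nu\in\cN$ such that $\bz_\nu\sim y_\nu$ and
\[
\Norm^{\nu\lambda}_\nu(\bz_{\nu\lambda})=P_\lambda\bz_\nu\qquad(\lambda\in\cL,\ \lambda\nmid\nu).
\]
In particular $\bz_{\mu_0}\ne0$, and Theorem \ref{thmA} holds.
\end{thm}

\begin{proof}
First fix $\mu\in\cN$. For $\nu\mid\mu$ put $P_{\mu/\nu}=\prod_{\lambda\mid\mu/\nu}P_\lambda\in R_\nu$. Iterating Proposition \ref{prop:weak} gives $\Norm^\mu_\nu(y_\mu)\sim P_{\mu/\nu}\,y_\nu$. So the coordinates of $\Norm^\mu_\nu(y_\mu)$ lie in $R_\nu\cap P_{\mu/\nu}\widetilde R_\nu$, which equals $P_{\mu/\nu}R_\nu$ by Lemma \ref{lem:div}. As $P_{\mu/\nu}$ is a non-zero-divisor, we can define
\[
y_{\mu,\nu}=P_{\mu/\nu}^{-1}\,\Norm^\mu_\nu(y_\mu)\in\ker A_\nu=\Sel_\Sigma(\nu).
\]
Then $y_{\mu,\nu}\sim y_\nu$. Transitivity of norms, after cancelling $P_{\mu/\nu\lambda}$, gives the exact relation
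\[
\Norm^{\nu\lambda}_\nu(y_{\mu,\nu\lambda})=P_\lambda\,y_{\mu,\nu}\qquad(\nu\lambda\mid\mu).
\]

Now enumerate $\cL$, and let $\mu_j$ ($j\ge1$) be the product of its first $j$ primes. For each $\nu$, the elements $y_{\mu_j,\nu}$ are defined for large $j$ and lie in the compact equivalence class of $y_\nu$. Since $\cN$ is countable, there is a subsequence along which they converge for every $\nu$. Let $\bz_\nu$ be the limits. The norm maps are continuous, so the relations pass to the limit.
\end{proof}

\section{Arithmetic applications}

\subsection{The index of the base class}

\begin{thm}\label{thm:index}
Suppose that $\Sel_\Sigma(1)$ has $\Lambda$-rank one.
\begin{enumerate}
\item The class $\bz_1$ is non-torsion, and ${\rm char}_\Lambda(X_{\Sigma,\rm tors})={\rm char}_\Lambda(\Sel_\Sigma(1)/\Lambda\bz_1)^2$.
\item Let $x\in\Sel_\Sigma(1)$ be non-zero, with ${\rm char}_\Lambda(X_{\Sigma,\rm tors})\supset{\rm char}_\Lambda(\Sel_\Sigma(1)/\Lambda x)^2$. Then $x\in\Lambda\bz_1$, so $x$ is the base class of a system as in Theorem \ref{thmA}.
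\end{enumerate}
\end{thm}

\begin{proof}
Here $r=r(1,\Lambda)=1$ and $\bz_1\in\Lambda^\times y_1$. At each height one prime of $\Lambda$, formula \eqref{eq:local} says that $\bz_1$ is $\pi^{t(C_1)/2}$ times a generator of the localized Selmer group. This proves (1).

For (2), the module $\Sel_\Sigma(1)=\ker A_1$ is torsion-free of rank one, so $x=a\bz_1$ with $a\in\Frac\Lambda$. By (1) and the hypothesis, $a$ is integral at every height one prime. Hence $a\in\Lambda$, and $(a\bz_\mu)_\mu$ is the required system.
\end{proof}

\subsection{Comparison with the diagonal classes}

Nothing above depends on the following remark, which is the only place where a result of \cite{Do} is used.

\begin{rmk}\label{rmk:Do}
In the biquadratic setting of \cite{Do}, take $\Sigma=\{\cP_1,\cP_3\}$. At a split prime not dividing $p$ where $\chi$ ramifies, the local $H^1$ of $T_1$ vanishes. So $\Sel_\Sigma(1)$ is the group denoted there by $\Sel_{\varnothing,0,\varnothing,0}$.

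By Poitou--Tate duality, the usual dual Selmer module is the kernel of $X_\Sigma\to\bigoplus_wH^2(K_w,T_1)$, where $w$ runs over the chosen primes above the split $v\in S_1$. Each of these local groups is pseudo-null. For $w\mid p$ this holds because the decomposition group is open in $\Gamma\simeq\Z_p^2$. For $w\nmid p$ the group is killed both by a power of $p$ and by an element as in Lemma \ref{lem:div}.

Suppose that Do's base class is non-torsion. Then \cite[Thm.~6.4.2]{Do}, which rests on \cite{JNS}, says that $\Sel_\Sigma(1)$ has rank one and that his class satisfies the hypothesis of Theorem \ref{thm:index}(2). So $\bz_1$ is non-torsion and his base class is a multiple of it. In particular, his base class extends to an Euler system indexed by all of $\cN$.
\end{rmk}

\begin{thebibliography}{BSV}

\bibitem[BSV]{BSV} M.~Bertolini, M.~A.~Seveso and R.~Venerucci, \emph{Reciprocity laws for balanced diagonal classes}, Ast\'erisque \textbf{434} (2022).

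\bibitem[BE]{BE} D.~Buchsbaum and D.~Eisenbud, \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension $3$}, Amer. J. Math. \textbf{99} (1977).

\bibitem[BS]{BS} D.~Burns and T.~Sano, \emph{On the theory of higher rank Euler, Kolyvagin and Stark systems}, arXiv:1612.06187.

\bibitem[CD]{CD} F.~Castella and K.~T.~Do, \emph{Diagonal cycles and anticyclotomic Iwasawa theory of modular forms}, preprint version, 2023.

\bibitem[CS]{CS} F.~Castella and T.~Sano, \emph{On the equivariant Heegner point main conjecture and refined conjectures of Birch--Swinnerton-Dyer type}, arXiv:2611.34704.

\bibitem[Do]{Do} K.~T.~Do, \emph{Euler systems for self-dual Hecke characters over biquadratic fields with applications}, arXiv:2610.28196.

\bibitem[FK]{FK} T.~Fukaya and K.~Kato, \emph{A formulation of conjectures on $p$-adic zeta functions in noncommutative Iwasawa theory}, Proc. St. Petersburg Math. Soc. XII, Amer. Math. Soc. Transl. Ser. 2 \textbf{219} (2006).

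\bibitem[Ho]{Ho} B.~Howard, \emph{Bipartite Euler systems}, J. Reine Angew. Math. \textbf{597} (2006).

\bibitem[JNS]{JNS} D.~Jetchev, J.~Nekov\'a\v{r} and C.~Skinner, work on split anticyclotomic Euler systems, as cited in \cite{Do}.

\bibitem[KS]{KS} T.~Kataoka and T.~Sano, \emph{On Euler systems for motives and Heegner points}, arXiv:2203.08342.

\bibitem[LLZ]{LLZ} A.~Lei, D.~Loeffler and S.~L.~Zerbes, \emph{Euler systems for modular forms over imaginary quadratic fields}, Compos. Math. \textbf{151} (2015).

\bibitem[LZ]{LZ} D.~Loeffler and S.~L.~Zerbes, \emph{Iwasawa theory for the symmetric square of a modular form}, J. Reine Angew. Math. \textbf{752} (2019).

\bibitem[MR]{MR} B.~Mazur and K.~Rubin, \emph{Organizing the arithmetic of elliptic curves}, Adv. Math. \textbf{198} (2005).

\bibitem[Ne]{Ne} J.~Nekov\'a\v{r}, \emph{Selmer complexes}, Ast\'erisque \textbf{310} (2006).

\bibitem[Ru]{Ru} K.~Rubin, \emph{Euler systems}, Ann. of Math. Stud. \textbf{147}, Princeton University Press, 2000.

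\end{thebibliography}

\end{document}
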